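\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Planar central paths]{On the total curvature of planar central paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much the central path of a linear program in two variables can turn. Using growth estimates for holomorphic functions on annuli, we show that for $n$ inequalities its total curvature is $O(n\log^9 n)$. The previous upper bound was quadratic, and examples with linear growth are known. The worst case is therefore $n^{1+o(1)}$, and the continuous Hirsch conjecture holds in the plane up to a power of $\log n$.
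\end{abstract}

\maketitle

\section{Introduction}

Bayer and Lagarias observed in 1989 that the central path of a linear program is an arc of a real algebraic curve, see \cite{BL}. Its total curvature has since been studied as a measure of how hard it is to follow. Dedieu, Malajovich and Shub \cite{DMS} bounded this curvature on average over the cells of a hyperplane arrangement. The worst case is much less understood, and here we consider it for polygons.

Let $P\subset\RR^d$ be a polytope with non-empty interior, defined by $n$ affine inequalities $f_i\ge0$. Redundant and repeated inequalities are allowed. Given a non-zero linear form $\xi$, the \emph{central path} is the curve described, for $\mu>0$, by the point of $P$ which maximizes $\xi+\mu\sum_i\log f_i$. Its \emph{total curvature} is the length of the path described by its unit tangent vector. We write $\Lambda(n,d)$ for the supremum of these total curvatures.

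\subsection{The continuous Hirsch conjecture in the plane}
Deza, Terlaky and Zinchenko \cite{DTZ} proved that $\liminf_n \Lambda(n,2)/n\ge\pi$. They conjectured that $\Lambda(n,d)=O(n)$, a statement known as the \emph{continuous Hirsch conjecture}. Allamigeon, Benchimol, Gaubert and Joswig \cite{ABGJ} disproved it with examples whose dimension grows with $n$, and this leaves the planar case open.

De Loera, Sturmfels and Vinzant studied that case in \cite[Section 2]{DLSV}. A planar central path lies on a hyperbolic curve of degree at most $n-1$, so Klein's bound on real inflection points gives
$$\Lambda(n,2)\le \pi (n-2)^2 .$$
They asked whether the examples of \cite{DTZ} can be improved. To our knowledge, no subquadratic upper bound was known. Our first theorem determines the exponent of growth.

\begin{thm}\label{T1}
One has $\Lambda(n,2)=O(n\log^9n)$. In particular $\Lambda(n,2)=n^{1+o(1)}$.
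\end{thm}

We do not prove the linear bound itself: whether the logarithmic factor can be removed remains open.

\subsection{Tangents with a given direction}
The total curvature of a plane arc is the integral, over $\theta\in[0,\pi)$, of the number of points where its tangent line has direction $\theta$. Hence Theorem \ref{T1} follows from an affinely invariant statement.

\begin{thm}\label{T2}
There is an absolute constant $C$ with the following property. Given a central path of a polygon defined by $n$ inequalities, all but finitely many directions are tangent to it in at most $Cn\log^9n$ points.
\end{thm}

The proof occupies the rest of the paper. In Section \ref{sec:setting} we write the path as the graph of a function $\gamma$, so that we have to count the zeros of $\gamma'$. In Section \ref{sec:short} we show that many zeros can accumulate at one scale only if $\gamma$ is extremely close to a constant there. This is not enough, since there may be about $n$ relevant scales, each with its own constant. In Section \ref{sec:scales} we prove that the logarithm of the amplitude of $\gamma$ is an almost convex function of the logarithm of the scale, and that its second differences bound the number of zeros. The resulting sum telescopes.

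Several ingredients have earlier sources. The decomposition of a central path into curved and almost straight parts goes back to Vavasis and Ye \cite{VY}, and takes a tropical form in \cite{ABGJ}. For zero counting through growth estimates see \cite{IY} and \cite{RY}. Covering near-critical points by means of a polynomial approximation is Yomdin's method \cite{Y}. The test polynomial in Lemma \ref{lem:moment} is modelled on the classical proof of the Chebyshev--Markov--Stieltjes inequalities.

\section{The central path as a holomorphic function}\label{sec:setting}

All constants in $O(\cdot)$ are absolute. We write $A\lesssim B$ if $A\le n^{O(1)}B$, and $A\approx B$ if $A\lesssim B\lesssim A$.

We use the maximum principle, the three circles theorem and the two constants theorem for subharmonic functions, see \cite{Ran}. The last one says that if $u\le0$ on a domain and $u\le -T$ on a part of its boundary, then $u\le-\omega T$, where $\omega$ is the harmonic measure of that part. We also use the following consequence of division by a Blaschke product.
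\begin{itemize}
\item[(B)] Let $f$ be holomorphic on a disk, with $|f|\le 1$. If $f$ has $k$ zeros in the concentric disk of half the radius, then $|f|\le(4/5)^k$ on the smaller disk.
\end{itemize}

\subsection{Coordinates}
Fix a direction which is not parallel to a line $f_i=0$, to the level lines of $\xi$, or to the path if the latter is a segment. Choose affine coordinates $(x,y)$ in which this direction is horizontal, $\xi$ depends only on $x$, and $P$ projects onto $[0,1]$ and contains $(0,0)$. Choose also a point $(1,m)\in P$.

Vertical lines will play no role. We write the others as $y=\lambda_i(x)=a_ix+b_i$, with $a_i\ne0$, and from now on $n$ denotes their number. We may assume that $n$ is large, since repeating all inequalities equally often does not change the path. Put
$$F(x,y)=\sum_{i=1}^n\frac1{y-\lambda_i(x)},\qquad H(x,y)=|F(x,y)|+|xF_x(x,y)|.$$
Let $w(x)$ be the length of the vertical section of $P$ over $x$. In the interior of $P$ we have $F_y\le -w^{-2}$. So $F(x,\cdot)$ has exactly one zero $\gamma(x)$ in this section, and
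\begin{equation}\label{eq:real}
|y-\gamma(x)|\le w(x)^2|F(x,y)|\qquad\text{in the interior of }P.
\end{equation}
The function $\gamma$ is analytic and non-constant on $(0,1)$, and its graph contains the central path. A zero of $\gamma'$ in $(0,1)$ is called a \emph{critical point}. By symmetry it is enough to count those in $(0,1/2]$.

The function $d_i(x)=|\lambda_i(x)-mx|$ is affine on $[0,1]$, say $d_i(x)=p_i+q_ix$. Set
$$\ell_i=|\gamma-\lambda_i|,\qquad \sigma_i=d_i+w .$$
Like any positive concave function $f$ on $(0,1)$, the functions $w$ and $\sigma_i$ satisfy
\begin{equation}\label{eq:concave}
f(x)/4\le f(x')\le (x'/x)f(x)\qquad\text{for }0<x\le x'\le 3/4 .
\end{equation}

\begin{lemma}\label{lem:slack}
One has $\ell_i\ge w/n$ and $\ell_i\le\sigma_i\le3n\ell_i$. If $(0,1/2]$ contains critical points, they all lie in an interval $(0,x_*]$, with $x_*\le1/2$, on which
$$|\gamma|\le2n^2w\qquad\text{and}\qquad w+|a_i|x\le 2n^3\ell_i .$$
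\end{lemma}
\begin{proof}
The distances from $\gamma(x)$ to the two ends of the section add up to $w$. The equation $F=0$ shows that their ratio is at most $n-1$, so $\ell_i\ge w/n$. Since $|\gamma-mx|\le w$, we have $|\ell_i-d_i|\le w$. This gives the bounds on $\sigma_i$.

As $d_i\ge0$ on $[0,1]$, for $x\le1/2$ we have
$$|a_i-m|x\le d_i\le(n+1)\ell_i .$$
At a critical point $\sum a_i\ell_i^{-2}=0$, and therefore
$$|m|x\le(n+1)\frac{\sum\ell_i^{-1}}{\sum \ell_i^{-2}}\le (n+1)\sqrt n\,\Big(\sum\ell_i^{-2}\Big)^{-1/2}\le n^2w .$$
Since $w(x)/x$ is non-increasing, the inequality $|m|x\le n^2w$ defines a subinterval $(0,x_*]$ of $(0,1/2]$. The two remaining bounds follow on it.
\end{proof}

\subsection{Regular points}
Let $(x,y_0)\in\CC^2$ with $0<|x|\le3/4$, and put $w=w(|x|)$. We call this point \emph{regular} if
$$|y_0-\lambda_i(x)|\ge \frac{w+|a_ix|}{n^4}\ \text{ for all }i,\qquad |F_y(x,y_0)|\ge\frac1{nw^2},\qquad |F(x,y_0)|\le\frac1{n^{17}w}.$$
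By Lemma \ref{lem:slack}, the points $(x,\gamma(x))$ with $0<x\le x_*$ are regular.

\begin{lemma}\label{lem:regular}
If $(x,y_0)$ is regular, then $F(x,\cdot)$ has a unique zero $y$ in the disk of center $y_0$ and radius $n^{-15}w$, and this zero is simple. Put $y'=-F_x(x,y)/F_y(x,y)$. For every $c$ in this disk,
$$w^2|F(x,c)|\approx|y-c|,\qquad w^2H(x,c)\approx|y-c|+|xy'|\lesssim w .$$
\end{lemma}
\begin{proof}
On the disk $|F_{yy}|\le16n^{13}w^{-3}$, so $F_y$ differs from $F_y(x,y_0)$ by at most a tenth of its modulus. Rouch\'e's theorem gives the zero. The estimates follow from the bounds $|F_y|\approx w^{-2}$, $|xF_{xy}|\lesssim w^{-2}$ and $H\lesssim w^{-1}$ on the disk.
\end{proof}

The following notation is attached to a point $x_0\in(0,x_*]$. We put
$$c=\gamma(x_0),\qquad x=x_0(1+z),\qquad u_i=\frac1{c-\lambda_i(x_0)},\qquad t_i=-a_ix_0u_i,$$
$$R(z)=F(x,c)=\sum_i\frac{u_i}{1+t_iz}.$$
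With $w=w(x_0)$ we have $|u_i|\le n/w$, $|t_i|\le2n^3$ and $\sum u_i=0$. If all $|t_iz|\le1/4$, then all $(1+t_iz)^{-2}$ have real part at least $1/2$. It follows that
\begin{equation}\label{eq:criterion}
(x,c)\text{ is regular if }\ |z|\le\tfrac18,\quad \max_i|t_iz|\le\tfrac14\ \text{ and }\ w|R(z)|\le n^{-18}.
\end{equation}

Set $\rho=n^{-25}$. These conditions hold for $|z|\le2\rho$, so $\gamma$ extends holomorphically to that disk. We define the \emph{depth} $T=T(x_0)$ by
$$\max_{|z|\le\rho}|\gamma(x)-c|=e^{-T}w .$$
Lemma \ref{lem:regular} gives $w|R|\lesssim e^{-T}$ for $|z|\le\rho$. By Cauchy's inequalities,
\begin{equation}\label{eq:moments}
w\Big|\sum_iu_it_i^s\Big|\lesssim n^{25s}e^{-T}\qquad\text{for all }s\ge0 .
\end{equation}

\section{Critical points in a short interval}\label{sec:short}

An interval $[\alpha,\beta]\subset(0,x_*]$ is \emph{short} if $\beta\le1.01\alpha$. A point is \emph{deep} if its depth is at least $T_0=C_0\log^2n$, where the absolute constant $C_0$ is fixed in Lemma \ref{lem:deep}. We deduce the next proposition from Lemmas \ref{lem:deep} and \ref{lem:cover} below.

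\begin{prop}\label{prop:short}
Let $J$ be a short interval over which $P$ has $K$ vertices.
\begin{enumerate}
\item If $J$ contains no deep point, it contains $O((K+1)\log^8n)$ critical points.
\item If $J$ contains a deep point $x_0$, it contains $O(\min(T(x_0),n))$ critical points.
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem:deep}
If $C_0$ is large enough and $x_0$ is deep, then all $|t_i|\le2$, and $(x,c)$ is regular for $|z|\le1/8$. In particular $\gamma$ extends holomorphically to this disk.
\end{lemma}
\begin{proof}
If $t_i>1$, the $i$th line separates $(0,c)$ from the interior of $P$. Since $(0,0)\in P$, the sign of $u_i$ is then that of $-c$. Similarly, if $t_i<-1$, the line separates $(1,c)$ from the interior of $P$, and $u_i$ has the sign of $m-c$. So we can choose an integer $s\in[3\log_2n,3\log_2n+2]$ such that all the terms $u_it_i^s$ with $|t_i|>1$ have the same sign. For $C_0$ large, \eqref{eq:moments} gives
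$$w\sum_{|t_i|>1}|u_i||t_i|^s\le n^2+1 .$$

Take $i$ with $|t_i|$ maximal, and suppose that $|t_i|>2$. The $i$th line meets $y=c$ at an abscissa $x_1\in(x_0/2,3x_0/2)$, and no line meets it closer to $x_0$. Thus $(x_1,c)\in P$, and $\sigma_i(x_1)\le2w(x_1)$. By \eqref{eq:concave} we get $\ell_i(x_0)\le32w$. Hence $2^s\le32(n^2+1)$, which is false for large $n$.

So all $|t_i|\le2$, and $R$ is holomorphic on $|z|\le1/4$ with $w|R|\le2n^2$. The three circles theorem with radii $\rho$, $1/8$ and $1/4$ gives $w|R|\lesssim e^{-T/(40\log n)}$ for $|z|\le1/8$. We conclude by \eqref{eq:criterion}.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $[\alpha,\beta]$ be a short interval over which $P$ is a trapezoid, and let $0<\eps\le e^{-T_0}$. The critical points in $[\alpha,\beta]$ are covered by $O(\log^2n\,\log^2\eps)$ subintervals. Each of them either has length at most $\rho\alpha$, or satisfies $|x\gamma'|\lesssim\eps w$ at all its points.
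\end{lemma}
\begin{proof}
Describe a point of the trapezoid by $s=(x-\alpha)/(\beta-\alpha)$ and by its relative height $s'\in[0,1]$ in the vertical section. Every function $|y-\lambda_i(x)|$ is a non-negative combination of
$$ss',\qquad s(1-s'),\qquad (1-s)s',\qquad (1-s)(1-s').$$
On the graph of $\gamma$ we have $1/n\le s'\le1-1/n$.

Set aside the two intervals $s\le\rho$ and $s\ge1-\rho$, and subdivide the ranges of $s$ and $s'$ dyadically towards both ends. The rest of the graph is then covered by $O(\log^2n)$ convex quadrilaterals, on each of which every $|y-\lambda_i(x)|$ varies by a factor at most $4$.

Let $B$ be one of them which meets the graph. On $B$ we have $|y-\lambda_i(x)|\gtrsim w+|a_i|x$. Expand $|y-\lambda_i|^{-1}$ and $|y-\lambda_i|^{-2}$ in powers of $1-|y-\lambda_i|/\max_B|y-\lambda_i|$, which is an affine function with values in $[0,3/4]$. Truncating, we obtain polynomials $F_0$ and $F_1$ of degree $O(|\log\eps|)$ which approximate $w(\alpha)F$ and $\alpha w(\alpha)F_x$ within $\eps$ on $B$. The set
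$$Z=B\cap\{|F_0|\le\eps,\ |F_1|\le\eps\}$$
contains all the points of $B$ where the graph has a horizontal tangent.

By \cite[Theorem 3]{Mil}, a subset of $\RR^2$ given by non-strict polynomial inequalities whose degrees add up to $D$ has $O(D^2)$ connected components. So $Z$ has $O(\log^2\eps)$ components, and each projects onto an interval. At a point of $Z$ we have $wH=O(\eps)$. By \eqref{eq:real}, we may apply Lemma \ref{lem:regular} at $(x,\gamma(x))$ with $c=y$, and it gives $|x\gamma'(x)|\lesssim\eps w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:short}]
(1) Cut $J$ at the vertices, and apply Lemma \ref{lem:cover} with $\eps=e^{-CT_0}$ for a large constant $C$. We get $O((K+1)\log^6n)$ intervals. Take one of them, and a point $x_0$ in it. We have $|x\gamma'|\lesssim w$ for $|z|\le2\rho$. As $x_0$ is not deep, we also have
$$\max_{|z|\le\rho}|x\gamma'|\gtrsim e^{-T_0}w .$$
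The interval lies in the disk $|z|\le\rho$. Otherwise $|x\gamma'|\lesssim\eps w$ along a radius of this disk, and for $C$ large the two constants theorem contradicts the last inequality. By (B), the interval thus contains $O(T_0)$ critical points.

(2) The interval $J$ lies in $|z|\le1/16$. Since $|x\gamma'|\lesssim w$ for $|z|\le1/8$, the bound $O(T)$ follows from (B). Moreover, $R$ is a polynomial of degree less than $n$ divided by $\prod(1+t_iz)$, and $1/2\le|1+t_iz|\le3/2$ for $|z|\le1/4$. Using Lemma \ref{lem:regular} twice, we get
$$\max_{|z|\le1/8}|x\gamma'|\lesssim w^2\max_{|z|\le1/4}|R|\le e^{O(n)}w^2\max_{|z|\le1/16}|R|\le e^{O(n)}\max_{|z|\le1/16}|x\gamma'| .$$
So (B) also gives the bound $O(n)$.
\end{proof}

\section{Comparison of different scales}\label{sec:scales}

\subsection{Special scales}
We call \emph{special scales} the following numbers, listed with repetitions, whenever they are defined and lie in $(0,1)$:
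\begin{itemize}
\item the abscissae of the vertices of $P$, and $|p/q|$ for each affine piece $p+qx$ of $w$;
\item the numbers $|b_i/a_i|$ and $|p_i/q_i|$;
\item the endpoints of the intervals $\{w\ge p_i\}$, $\{w\ge|q_i|x\}$ and $\{\sigma_i\ge n^{10}|a_i|x\}$.
\end{itemize}
There are $O(n)$ of them. Let $K(r)$ be the number of special scales in $[n^{-L}r,n^Lr]$. Here $L\ge100$ is an absolute integer, large enough for the next two lemmas.

\begin{lemma}\label{lem:moment}
There is an absolute constant $C_1$ with the following property. If $x_0\le n^{-40}x_*$ and $T(x_0)\ge C_1(K(x_0)+1)\log n$, then
$$|\gamma(x)-\gamma(x_0)|<n^{-60}w(x_0)\qquad\text{for all }x\in[n^{-40}x_0,n^{40}x_0].$$
\end{lemma}
\begin{proof}
Put $k=K(x_0)+1$, $\eps=n^{-L}$ and $w=w(x_0)$. The implied constants below do not depend on $L$. Let $S$ be the set of indices with $\eps x_0\le|b_i/a_i|\le x_0/\eps$, and consider
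$$\Pi(t)=t^{2k}(t-1)^{2k+1}\prod_{i\in S}(t-t_i)^2,$$
a polynomial of degree $D\le 6k$.

We have $1-t_i=u_i(c-b_i)$. So the non-zero terms $u_i\Pi(t_i)$ with $|b_i|<|c|$ all have the sign of $-c$. Now let $i\notin S$ with $|b_i|\ge|c|$. If $|b_i/a_i|<\eps x_0$, then
$$|1-t_i|\le2|u_ib_i|\le2\eps|t_i|\lesssim\eps .$$
If $|b_i/a_i|>x_0/\eps$, then Lemma \ref{lem:slack} gives
$$|t_i|\le\eps|u_ib_i|\le\eps(|u_ic|+|1-t_i|)\lesssim\eps .$$
In both cases $|\Pi(t_i)|\le n^{O(k)}\eps^{2k}$. By \eqref{eq:moments} we have $w|\sum u_i\Pi(t_i)|\le n^{O(k)}e^{-T}$, and therefore
\begin{equation}\label{eq:abs}
w\sum_i|u_i\Pi(t_i)|\le n^{O(k)}(e^{-T}+\eps^{2k}).
\end{equation}

If the conclusion fails, then $|\gamma(x)-c|=n^{-60}w$ at some point $x=x_0(1+z)$ of the given range. By \eqref{eq:concave} this is at most $n^{-20}w(x)$. So $(x,c)$ is interior to $P$, and
$$1+t_iz\ge \frac{\ell_i(x)}{2\ell_i(x_0)}\ge n^{-42}\qquad\text{for all }i .$$
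Let $A=\prod(1+\tau z)$, where $\tau$ runs over the roots of $\Pi$ with their multiplicities. Then $A\ge n^{-O(k)}$. Expanding this product with $1+\tau z=(1+tz)+(\tau-t)z$, we get
$$A=(1+tz)\Theta(t)+(-z)^D\Pi(t),$$
where $\Theta$ is a polynomial of degree less than $D$ with coefficients bounded by $n^{O(k)}$. Hence
$$A\,R(z)=\sum_iu_i\Theta(t_i)+(-z)^D\sum_i\frac{u_i\Pi(t_i)}{1+t_iz}.$$
We bound the first sum by \eqref{eq:moments} and the second by \eqref{eq:abs}. With \eqref{eq:real}, this gives
$$|\gamma(x)-c|\le n^{O(k)}(e^{-T}+\eps^{2k})\,w,$$
which is a contradiction when $L$ and $C_1$ are large.
\end{proof}

\begin{lemma}\label{lem:annulus}
Let $I\subset(0,n^{-L}x_*]$ be an interval on which $K(r)=0$. Then $\gamma$ extends to a bounded holomorphic function on the annulus $|x|\in I$, and all the points $(x,\gamma(x))$ are regular.
\end{lemma}
\begin{proof}
Let $|x|=r\in I$, and put $\eps=n^{-L}$ and $\bar w=w(r)$. On $[\eps r,r/\eps]$ the function $w$ is a single affine piece, with constant term $p$ and slope $q$. We distinguish two cases.

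If $q=0$ or $|p/q|>r/\eps$, put $\theta=1$. The interval $\{w\ge|q_i|x\}$ either contains $[\eps r,r/\eps]$ or is disjoint from it. Evaluating at $r/\eps$, respectively at $\eps r$, we find that $|q_i|r=O(\eps\bar w)$ or $|q_i|r\ge\bar w/(2\eps)$.

Otherwise $|p/q|<\eps r$, and we put $\theta=x/r$. The same argument with $\{w\ge p_i\}$, evaluating at $\eps r$, respectively at $r/\eps$, shows that $p_i=O(\eps\bar w)$ or $p_i\ge\bar w/(2\eps)$.

The same case occurs on the whole of $I$, so $y_0=mx+\theta(\gamma(r)-mr)$ is continuous in $x$. For an index satisfying the first alternative,
$$y_0-\lambda_i(x)=\theta\big(\gamma(r)-\lambda_i(r)\big)+O(\eps\bar w).$$
For the other indices, recall that one of $p_i$ and $|q_i|r$ is less than $\eps$ times the other. This gives
$$|y_0-\lambda_i(x)|\ge\ell_i(r)/3\ge\bar w/(20\eps).$$
It follows that
$$|F(x,y_0)|\lesssim\eps/\bar w,\qquad |F_y(x,y_0)-\theta^{-2}F_y(r,\gamma(r))|\lesssim\eps/\bar w^2,$$
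with constants independent of $L$. For $L$ large, Lemma \ref{lem:slack} shows that $(x,y_0)$ is regular, with room to spare in each inequality. The zero $y$ given by Lemma \ref{lem:regular} satisfies $|y-y_0|\lesssim\eps\bar w$, so $(x,y)$ is regular too. This zero is simple and unique in its disk, hence holomorphic in $x$. It equals $\gamma(x)$ for $x>0$.
\end{proof}

\subsection{The amplitude of the path}
Put $r_j=n^{-j}x_*$ and $w_j=w(r_j)$. We refer to $[r_{j+1},r_j]$ as \emph{cell} $j$. For $j\ge 2L$, let $K_j$ be the number of special scales in $[r_{j+2L},r_{j-2L}]$. Then
\begin{equation}\label{eq:sumK}
\sum_jK_j=O(n).
\end{equation}
Cell $j$ is \emph{quiet} if $K_j=0$. It is \emph{flat} if the oscillation of $\gamma$ on $[r_{j+30},r_{j-30}]$ is at most $n^{-50}w_j$. In the latter case, the values of $\gamma$ on this interval are called \emph{admissible}. Lemma \ref{lem:moment} has the following consequence.
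\begin{itemize}
\item[(D)] If one of the cells $j-3,\dots,j+3$ is not flat, then every point of cell $j$ has depth $O((K_j+1)\log n)$.
\end{itemize}

We measure $F(\cdot,c)$ on circles avoiding its poles $x_i(c)=(c-b_i)/a_i$. Given $r$, let $\hat r$ be the smallest number $\ge r$ at distance at least $n^{-4}r$ from all the $|x_i(\gamma(r))|$. Then $\hat r\le(1+n^{-2})r$. Set
$$M(r,c)=w(r)^2\max_{|x|=\hat r}H(x,c).$$

\begin{lemma}\label{lem:M}
Let cell $j$ be flat, let $c$ be admissible, and let $r,r'\in[r_{j+5},r_{j-5}]$.
\begin{enumerate}
\item $M(r,c)\approx M(r,\gamma(\hat r))+|c-\gamma(\hat r)|\lesssim w_j$.
\item $M(r,c)\le n^{O(n)}M(r',c)$.
\item There is a polynomial $Q_c$ such that, on the annulus $r_{j+5}\le|x|\le2r_{j-5}$, the function $\log\big(|Q_c(x)|H(x,c)\big)$ is subharmonic and $|Q_c|\le n^{O(K_j)}$. Moreover $|Q_c|\ge n^{-O(K_j)}$ at the points of this annulus where $|c-\lambda_i(x)|\gtrsim|a_ix|$ for all $i$, and in particular for $|x|=\hat r$.
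\end{enumerate}
\end{lemma}
\begin{proof}
For $|x|=\hat r$ we have
\begin{equation}\label{eq:good}
|c-\lambda_i(x)|=|a_i||x-x_i(c)|\approx\ell_i(r)+|a_i|r .
\end{equation}
Indeed, for $c=\gamma(r)$ the choice of $\hat r$ gives this within a factor $n^5$, and any admissible $c$ is within $n^{-40}\ell_i(r)$ of $\gamma(r)$. So $M(r,c)\lesssim w_j$, and $M(r,\cdot)$ is $n^{O(1)}$-Lipschitz on the admissible values. By \eqref{eq:real} at $x=\hat r$, we also have $|c-\gamma(\hat r)|\lesssim M(r,c)$. This proves (1).

Both $F(x,c)$ and $xF_x(x,c)$ are polynomials of degree at most $2n$ divided by $\prod(c-\lambda_i(x))^2$. By \eqref{eq:good}, Lemma \ref{lem:slack} and \eqref{eq:concave}, the modulus of this denominator varies by a factor $n^{O(n)}$ on the union of the two circles. This proves (2).

Suppose that $x_i(c)$ lies in the annulus. For $x\in[r_{j+30},r_j]$, Lemma \ref{lem:slack} and flatness give
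$$\sigma_i(x)/(6n)\le|a_i||x-x_i(c)|\le2\sigma_i(x).$$
So the inequality $\sigma_i\ge n^{10}|a_i|x$ holds at $r_{j+30}$ and fails at $r_j$. Hence there are at most $K_j$ such indices. For (3), we take for $Q_c$ the product of the corresponding factors $(x-x_i(c))^2/r_j^2$.
\end{proof}

Put $y_j=\gamma(\hat r_j)$. The \emph{amplitude} of a flat cell $j$ is the positive number
$$V_j=M(r_j,y_j)+M(r_{j+1},y_{j+1})+|y_j-y_{j+1}| .$$
By Lemma \ref{lem:M}(1), for admissible $c$ we have
\begin{equation}\label{eq:V}
V_j\lesssim M(r_j,c)+M(r_{j+1},c),\qquad\text{with $\approx$ if }c\in\{y_j,y_{j+1}\}.
\end{equation}
On the annulus over a quiet cell, $\gamma$ is holomorphic by Lemma \ref{lem:annulus}. We define
$$v_j=\begin{cases}\log_n\max_{r_{j+1}\le|x|\le r_j}|x\gamma'(x)|&\text{if cell $j$ is quiet,}\\
\log_nV_j&\text{if it is flat and not quiet,}\\
\log_nw_j&\text{otherwise,}\end{cases}$$
and $\Delta_j=v_{j-1}-2v_j+v_{j+1}$.

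\begin{lemma}\label{lem:v}
If cell $j$ is flat, then $v_j=\log_nV_j+O(1)$. If one of the cells $j-3,\dots,j+3$ is not flat, then $v_j=\log_nw_j+O(K_j+1)$.
\end{lemma}
\begin{proof}
In all cases $n^{v_j}\lesssim w_j$.

For the first assertion, let the cell be flat and quiet. Then there are no poles near its annulus, so $\hat r_j=r_j$ and $\hat r_{j+1}=r_{j+1}$. By \eqref{eq:V} and the maximum principle, $V_j\approx w_j^2\max H(\cdot,y_j)$, where all maxima are taken over the annulus. By integration, $\max|\gamma-y_j|\lesssim\max|x\gamma'|$. If $\max|\gamma-y_j|\le n^{-17}w_j$, Lemma \ref{lem:regular} gives $V_j\approx\max|x\gamma'|$. Otherwise $|\gamma-y_j|=n^{-17}w_j$ at some point. The same lemma at this point then shows that both quantities are $\approx w_j$.

For the second assertion, put $x_0=\sqrt{r_jr_{j+1}}$. By (D), the oscillation of $\gamma$ on the disk $|z|\le\rho$ is at least $n^{-O(K_j+1)}w_j$. This is enough if the cell is quiet. If it is flat, Lemma \ref{lem:regular} gives $w_j^2H(x,y_j)\ge n^{-O(K_j+1)}w_j$ at a point of this disk. We conclude by the maximum principle, Lemma \ref{lem:M}(3) and \eqref{eq:V}.
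\end{proof}

Lemma \ref{lem:v}, Lemma \ref{lem:M}(2) and \eqref{eq:V} imply that
\begin{equation}\label{eq:slope}
|v_j-v_{j+1}|=O(n).
\end{equation}

\begin{prop}\label{prop:convex}
One has $\sum_{j\ge3L}|\Delta_j|=O(n)$.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{eq:lower}
\Delta_j\ge-O(K_{j-1}+K_j+K_{j+1}+1).
\end{equation}
If one of the cells $j-1,j,j+1$ is not flat, this follows from Lemma \ref{lem:v} and \eqref{eq:concave}.

Suppose that all three are flat and that $V_{j+1}\le V_{j-1}$. Take $c=y_{j+1}$. By Lemma \ref{lem:M}(1),
$$M(r_{j+1},c)\le V_{j+1},\qquad V_j\lesssim M(r_j,c)+V_{j+1},\qquad M(r_{j-1},c)\lesssim V_{j-1}+V_j .$$
Apply the three circles theorem to $|Q_c|H$, with radii $\hat r_{j+1}$, $\hat r_j$ and $\hat r_{j-1}$. Its two exponents are $1/2+O(n^{-2})$, and Lemma \ref{lem:M}(2) allows us to replace them by $1/2$. We get
$$V_j^2\le n^{O(K_j+1)}(V_{j-1}+V_j)V_{j+1}.$$
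Since $V_{j+1}\le V_{j-1}$, this implies $V_j^2\le n^{O(K_j+1)}V_{j-1}V_{j+1}$. The case $V_{j-1}\le V_{j+1}$ is symmetric, with $c=y_j$. So \eqref{eq:lower} holds.

Along consecutive quiet cells, the sequence $g_i=\log_n\max_{|x|=r_i}|x\gamma'|$ is convex, and $v_i=\max(g_i,g_{i+1})$. Hence $\Delta_j\ge0$ when the cells $j-1,j,j+1$ are quiet. By \eqref{eq:sumK} and \eqref{eq:lower}, the negative terms $\Delta_j$ thus add up to $O(n)$ in absolute value.

All cells with large index are quiet. So $\gamma$ is holomorphic at $0$, and $v_{N+1}\le v_N$ for large $N$. By \eqref{eq:slope},
$$\sum_{j=3L}^N\Delta_j=(v_{N+1}-v_N)-(v_{3L}-v_{3L-1})\le O(n).$$
The positive terms therefore also add up to $O(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
It remains to bound numbers of critical points by the $\Delta_j$. Since there are infinitely many quiet cells, we need for them a bound without an additive error.

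\begin{lemma}\label{lem:quietcount}
If the cells $j-2,\dots,j+2$ are quiet, then cell $j$ contains $O((\Delta_{j-1}+\Delta_j+\Delta_{j+1})\log n)$ critical points.
\end{lemma}
\begin{proof}
On the annulus $r_{j+2}\le|x|\le r_{j-1}$, let $h$ be the affine function of $\log|x|$ equal to the maximum of $\log|x\gamma'|$ on each boundary circle. The function $h-\log|x\gamma'|$ is non-negative and superharmonic. So it dominates the sum of the Green functions of the annulus with poles at the zeros of $\gamma'$. At some point of the circle $|x|=r_j$ it equals $\delta\log n$, where
$$\delta=\tfrac23g_{j-1}+\tfrac13g_{j+2}-g_j\le(g_{j+2}-g_{j+1})-(g_j-g_{j-1}).$$
Since $v_{i+1}-v_i$ lies between $g_{i+1}-g_i$ and $g_{i+2}-g_{i+1}$, we have $\delta\le\Delta_{j-1}+\Delta_j+\Delta_{j+1}$.

In the coordinate $\log x$ the annulus is a cylinder of length $3\log n$. Its Green function is bounded below by a positive absolute constant for pairs of points in the middle third, and the lemma follows.
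\end{proof}

For $j\ge3L+2$, put
$$E_j=K_j+1+\sum_{|i-j|\le2}|\Delta_i| .$$

\begin{lemma}\label{lem:flatcount}
A short interval in cell $j$ which contains a deep point $x_0$ contains $O(E_j\log n)$ critical points.
\end{lemma}
\begin{proof}
By (D) and Proposition \ref{prop:short}(2), we may assume that the cells $j-3,\dots,j+3$ are flat. Let $k$ be the number of critical points in the interval. We write $A\preceq B$ for $A\le n^{O(E_j)}B$.

Put $\kappa=v_j-v_{j+1}$, and suppose first that $\kappa\ge0$. The non-decreasing function $G(r)=V_j(r/r_j)^\kappa$ satisfies
\begin{equation}\label{eq:G}
V_i\preceq G(r_i)\preceq V_i\qquad\text{for }|i-j|\le3 .
\end{equation}
By \eqref{eq:slope}, we also have $G(\hat r)\approx G(r)$ for every $r$.

Take $c'=y_{j+2}$. By Lemma \ref{lem:M}(1), for $j-3\le i\le j+2$ we have
$$M(r_i,c')\lesssim V_i+\dots+V_{j+2}\preceq G(r_i).$$
As $\log G(|x|)$ is harmonic, the maximum principle gives
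\begin{equation}\label{eq:majorant}
w_j^2|Q_{c'}(x)|H(x,c')\preceq G(|x|)\qquad\text{for }\hat r_{j+2}\le|x|\le\hat r_{j-3}.
\end{equation}
By Lemmas \ref{lem:deep} and \ref{lem:regular}, it follows that $|x\gamma'|\preceq G(|x|)$ for $|z|\le1/8$. Applying (B) to $x^{1-\kappa}\gamma'$, we get
$$|x\gamma'|\preceq(4/5)^kG(|x|)\qquad\text{for }|z|\le1/16 .$$

We now change the height. Put $r=0.95x_0$ and $c''=\gamma(\hat r)$, and let $U$ be the disk $|z|\le1/100$. For $x\in U$, integrate $\gamma'$ along the real axis from $\hat r$ to $|x|$, and then along a circular arc to $x$. Since $G$ is non-decreasing, Lemma \ref{lem:regular} yields
$$w_j^2H(x,c'')\preceq(4/5)^kG(|x|)\qquad\text{on }U.$$
On the other hand, Lemma \ref{lem:M}(1) and \eqref{eq:majorant} give
$$M(r,c'')+|c''-c'|\lesssim M(r,c')\preceq G(r),$$
$$M(r_{j-3},c'')\lesssim M(r_{j-3},c')+|c''-c'|\preceq G(r_{j-3}).$$

Consider the annulus $\hat r\le|x|\le\hat r_{j-3}$ with $U$ removed. In the coordinate $\log x$ it is a cylinder of length at most $5\log n$, with a hole of fixed size at a fixed distance from one end. The circles of radii $\hat r_{j-1}$ and $\hat r_{j-2}$ are at distance at least $\frac12\log n$ from both ends. On these circles, the harmonic measure of $\partial U$ is therefore at least an absolute constant $\eta>0$. The two constants theorem for $|Q_{c''}|H/G$, together with \eqref{eq:V}, gives
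$$V_{j-2}\lesssim M(r_{j-2},c'')+M(r_{j-1},c'')\preceq(4/5)^{\eta k}G(r_{j-2}).$$
Comparing with \eqref{eq:G}, we obtain $k=O(E_j\log n)$.

If $\kappa<0$, the two ends of the annulus exchange their roles. The same proof applies with $G(r)=V_j(r/r_{j+1})^\kappa$, for which $V_i\preceq G(r_{i+1})\preceq V_i$, and with $c'=y_{j-1}$ and $r=1.05x_0$. The radius $r_{j-3}$ is replaced by $r_{j+4}$, and $V_{j-2}$ by $V_{j+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Each cell is a union of $O(\log n)$ short intervals with disjoint interiors, and $P$ has $O(n)$ vertices. By Proposition \ref{prop:short}, the cells with $j<3L+2$ contain $O(n\log^8n)$ critical points.

Among the other cells, those satisfying the hypothesis of Lemma \ref{lem:quietcount} contain $O(n\log n)$ critical points in total, by Proposition \ref{prop:convex}.

By \eqref{eq:sumK}, only $O(n)$ cells remain, and they split into $O(n\log n)$ short intervals. By Proposition \ref{prop:short}(1), the intervals without a deep point contain $O(n\log^9n)$ critical points in total. The sum of $E_j$ over the remaining cells is $O(n)$, by \eqref{eq:sumK} and Proposition \ref{prop:convex}. Hence, by Lemma \ref{lem:flatcount}, the intervals with a deep point contain $O(n\log^2n)$ critical points in total.
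\end{proof}

\begin{thebibliography}{ABGJ18}

\bibitem[ABGJ18]{ABGJ} X.~Allamigeon, P.~Benchimol, S.~Gaubert, and M.~Joswig. Log-barrier interior point methods are not strongly polynomial. \emph{SIAM J. Appl. Algebra Geom.}, 2:140--178, 2018.

\bibitem[BL89]{BL} D.~A. Bayer and J.~C. Lagarias. The nonlinear geometry of linear programming. II. Legendre transform coordinates and central trajectories. \emph{Trans. Amer. Math. Soc.}, 314:527--581, 1989.

\bibitem[DMS05]{DMS} J.-P. Dedieu, G.~Malajovich, and M.~Shub. On the curvature of the central path of linear programming theory. \emph{Found. Comput. Math.}, 5:145--171, 2005.

\bibitem[DLSV12]{DLSV} J.~A. De~Loera, B.~Sturmfels, and C.~Vinzant. The central curve in linear programming. \emph{Found. Comput. Math.}, 12:509--540, 2012.

\bibitem[DTZ08]{DTZ} A.~Deza, T.~Terlaky, and Y.~Zinchenko. Polytopes and arrangements: diameter and curvature. \emph{Oper. Res. Lett.}, 36:215--222, 2008.

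\bibitem[IY96]{IY} Yu.~Ilyashenko and S.~Yakovenko. Counting real zeros of analytic functions satisfying linear ordinary differential equations. \emph{J. Differential Equations}, 126:87--105, 1996.

\bibitem[Mil64]{Mil} J.~Milnor. On the Betti numbers of real varieties. \emph{Proc. Amer. Math. Soc.}, 15:275--280, 1964.

\bibitem[Ran95]{Ran} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem[RY97]{RY} N.~Roytwarf and Y.~Yomdin. Bernstein classes. \emph{Ann. Inst. Fourier}, 47:825--858, 1997.

\bibitem[VY96]{VY} S.~A. Vavasis and Y.~Ye. A primal-dual interior point method whose running time depends only on the constraint matrix. \emph{Math. Programming}, 74:79--120, 1996.

\bibitem[Yom83]{Y} Y.~Yomdin. The geometry of critical and near-critical values of differentiable mappings. \emph{Math. Ann.}, 264:495--515, 1983.

\end{thebibliography}

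\end{document}
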